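\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[The]{Definition}
\newtheorem{Not}[The]{Notation}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Exam}[The]{Example}

\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\D{\Delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\w{\omega}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\im}{Im}

\title[Multi-Harnack smoothings and the argument principle]{Multi-Harnack smoothings of real plane branches and the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The first part of Hilbert's sixteenth problem has a local counterpart, which asks what a real curve can look like after a singular point has been smoothed. For a real plane branch $(C,0)$ with Milnor number $\mu$ one obtains an arc and at most $\mu/2$ ovals. Risler showed that this bound is always attained \cite{Ris}. The smoothings which attain it are called $M$-smoothings.

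Mikhalkin found that a projective $M$-curve in maximal position with respect to three lines has only one possible topological type in each degree, and he proved a similar statement in every toric surface \cite{Mik}. Gonz\'alez P\'erez and Risler looked for a local form of this rigidity \cite{GR}. They introduced \emph{Harnack smoothings}, which are $M$-smoothings in maximal position with respect to the two axes, and \emph{multi-Harnack smoothings}, which are Harnack at every stage of a toric resolution. Their main result \cite[Theorem 8.4]{GR} makes three assertions about the multi-Harnack smoothings of a branch:\footnote{We use the text and numbering of the arXiv version. The abstract of the journal version also announces uniqueness, but we have not compared the two texts.}
\begin{enumerate}
\item[(a)] they have at most two \emph{signed} topological types, that is, types relative to the four quadrants;
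\item[(b)] they have a single topological type;
\item[(c)] these types depend only on the complex equisingularity class.
\end{enumerate}
They also show that the ovals are not nested. Their proof works with deformations of a special quasi-homogeneous form. It uses Viro's patchworking to attach a curve in a toric surface to each stage, applies Mikhalkin's theorem to these curves, and then studies how their charts are glued.

In this paper we determine the topology of multi-Harnack smoothings directly on the Milnor fibre. We use neither Mikhalkin's theorem nor patchworking, and we assume nothing about the form of the deformations. The functions $\log x$ and $\log y$ are single valued on one half of the fibre, and their imaginary parts trace out the Newton triangle along its boundary. Since a line crosses a triangle at most twice, the argument principle shows that every non zero real combination of $\log x$ and $\log y$ is injective away from the hypotenuse. This locates the ovals which appear at one stage, and a count of genera links each stage to the next.

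We obtain (a) and the absence of nests in Theorem \ref{main}. \emph{Assertions} (b) \emph{and} (c) \emph{are false as stated}, and we prove corrected forms of them. In (c) one has to fix, besides the equisingularity class, one sign for each characteristic pair after the first (Theorem \ref{main}). For (b) we compute the topological type and decide exactly when it is unique (Theorem \ref{unsigned}). For instance, the branch $(y^2-x^3)^3=x^{10}y$ has a multi-Harnack smoothing with $17$ and $8$ ovals on the two sides of the arc, and another one with $21$ and $4$.

The induction along the resolution, with its three kinds of ovals, is taken from \cite{GR} and goes back to the blow-up method of \cite{Ris}. For compact Harnack curves, the injectivity of the amoeba map on one half and the labelling of ovals by lattice points are due to Mikhalkin \cite{Mik}, see also \cite{MR}. Krichever recovers these properties by counting the zeros of all real combinations of two logarithmic differentials \cite[Section 4]{Kri}, and our map $\Phi$ is the polygon map of \cite{BBS}. Testing a harmonic map against all linear forms is the idea behind the Rad\'o--Kneser--Choquet theorem (see \cite{Dur}). Brugall\'e has another proof of Mikhalkin's theorem, by dessins d'enfants and Rokhlin's formula \cite{Bru}. These proofs of rigidity concern compact curves, and none of them is used below.

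Section \ref{notations} fixes the notation. Section \ref{local} treats one stage, and Section \ref{resolution} recalls the resolution. The main theorem is proved in Section \ref{signed}. The rest of Section \ref{last} computes the topological types, shows that they are realized, and gives the counterexamples.

\section{Smoothings: notations and definitions}\label{notations}

Let $(Z,0)$ be a reduced germ of real plane curve which contains no coordinate axis and whose branches are all real. Let $N$ and $M$ be its intersection multiplicities with $x=0$ and $y=0$. As Milnor ball we use a small \emph{box} $B=\{|x|\le r,\ |y|\le r'\}$, in which $Z$ is an $N$-sheeted covering of the disc $|x|\le r$, ramified only at the origin.

A \emph{smoothing} of $Z$ is a real analytic deformation whose fibre $X\subset B$ is non singular for $0<t\ll1$, or for $0<t_1\ll\dots\ll t_g\ll 1$ if there are several parameters. Its \emph{topological type} is the homeomorphism class of the pair $(\R B,\R X)$. Its \emph{signed topological type} is the class of this pair under homeomorphisms which preserve each quadrant. Outside any fixed neighbourhood of the origin, $X$ is a small perturbation of $Z$. Hence the types do not depend on $B$, and we may identify the end points of $\R X$ with those of $\R Z$.

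The surface $X$ is diffeomorphic to the Milnor fibre. It is therefore connected, and its genus $\gen X$ is $\mu/2$ if $Z$ is a branch \cite{Mil}. We recall the theorem of Harnack and Klein: an orientation reversing involution of a closed connected oriented surface of genus $p$ fixes at most $p+1$ circles, and in the case of equality these circles cut the surface into two spheres with holes. Apply it to $X$ with a disc glued to each boundary circle. We find that $\R X$ has at most $\gen X$ ovals. If it has that many, $X$ is called an \emph{$M$-smoothing}, and $\R X$ cuts $X$ into two \emph{halves}. Each half is a sphere with holes, bounded by the ovals and by one more circle. This circle consists of the non closed components of $\R X$ and of one half of each boundary circle of $X$.

\begin{Defi}\label{harnack}
An $M$-smoothing $X$ is \emph{Harnack} if a non closed component $A$ of $\R X$ meets $x=0$ in $N$ distinct points and afterwards meets $y=0$ in $M$ distinct points. We orient $A$ in this direction.
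\end{Defi}

\begin{Rem}\label{convention}
In \cite[Definition 6.1]{GR} these points are also required to have the same order on $A$ and on the axes; we do not need to assume this. The condition that $A$ is not an oval is implicit in \cite{GR}, where it is used in the proof of Theorem 6.1. It cannot be dropped (see Example \ref{oval}).
\end{Rem}

\section{Harnack smoothings of non degenerate singularities}\label{local}

\begin{Not}\label{Y}
Let $n,m\ge1$ be coprime. We denote by $(Y,0)$ a union of $e\geq 1$ branches with real parametrizations
\[
Y_k:\quad x=s^n,\quad y=c_ks^m+\cdots,\qquad 0<c_1<\dots<c_e .
\]
Here $N=ne$ and $M=me$. Let $\D$ be the triangle with vertices $(0,N)$, $(0,0)$, $(M,0)$, and let $d$ be the number of its interior lattice points. These points lie in the slightly smaller open triangle
\[
T=\{(a,b)\mid a>0,\ b>0,\ a/M+b/N<1-1/(3NM)\}.
\]
\end{Not}

Every smoothing $X$ of $Y$ has genus $d$. Indeed, any two of the $N$ roots $y(x)$ of $Y$ differ at order $m/n$, so $x$ has $(N-1)M$ critical points on $X$, counted with multiplicity. The formulas of Riemann--Hurwitz and Pick give
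\begin{equation}\label{pick}
2\gen X=NM-N-M-e+2=2d .
\end{equation}
In the rest of this section $X$ is a Harnack smoothing of $Y$.

\subsection{The argument map}

We call \emph{pieces} the components of $\R X\cap(\R^*)^2$. The \emph{corner piece} is the one which joins the two axes. After changing the signs of $x$ and $y$ we may assume that it lies in the positive quadrant.

Let $S$ be the closed half of $X$ whose boundary orientation agrees with that of $A$. The $N+M$ zeros of $x$ and $y$ are simple and lie on $A$. Let $S^*$ be their complement in $S$. The ovals generate $H_1(S^*)$, and $x,y$ are real and non zero on them. Hence $\log x$ and $\log y$ are single valued on $S^*$. We take them real on the corner piece, and set
\[
\Phi=\tfrac1\pi(-\arg y,\ \arg x):S^*\longrightarrow\R^2 .
\]
A point is real if and only if its image lies in $\Z^2$. So $\Phi$ has a constant value $(a,b)$ on each piece, which we call its \emph{label}. The piece lies in the quadrant
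\begin{equation}\label{quadrant}
(-1)^bx>0,\qquad(-1)^ay>0 .
\end{equation}

Remove from $S$ a small half disc $|x|<\eta$ around each zero of $x$, and a half disc $|y|<\eta$ around each zero of $y$. The resulting surface $S_\eta$ is bounded by the ovals and by a circle $\g$, on which real segments alternate with half circles. Starting from the initial point of $A$ we meet, in this order:
\begin{itemize}
\item $N$ half circles on which $\arg x$ decreases by $\pi$ and $y$ is almost constant;
\item $M$ half circles on which $\arg y$ decreases by $\pi$ and $x$ is almost constant;
\item $e$ half circles in $|x|=r$, one for each $Y_k$, on which $\arg x$ increases by $n\pi$ and $y^n/x^m$ is almost equal to the constant $\pm c_k^n$.
\end{itemize}
Here ``almost'' refers to the $C^1$ topology, the parameter being the argument which varies. The errors are as small as we wish if we choose first $r$, then $t$, then $\eta$ small enough. Thus $\Phi(\g)$ runs once around $\partial\D$. The real segments go to its lattice points, and the half circles go to $C^1$-small perturbations of the segments between consecutive lattice points. In particular:
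\begin{enumerate}
\item[$(*)$] Seen from a point $z\in T$, the curve $\Phi(\g)$ makes one turn, and its direction rotates strictly counterclockwise along each half circle.
\end{enumerate}
One $r$ serves for all $z\in T$, because $T$ stays away from the hypotenuse, and one $\eta$ serves for all $z$ in a compact subset of $T$.

\begin{Lem}\label{labels}
The image of $\Phi$ contains $T$. The labels define a bijection between the pieces and $\D\cap\Z^2$, in which the ovals correspond to the interior points.
\end{Lem}
\begin{proof}
The map $\Phi$ is constant on each oval. If it omitted a point $z\in T$, the winding number of $\Phi(\g)$ around $z$ would be zero, contrary to $(*)$. A preimage of an interior lattice point is real, so it lies on a piece. This piece is an oval, since we have seen that the non closed pieces are labelled bijectively by $\partial\D\cap\Z^2$. There are $d$ interior lattice points and $d$ ovals, which gives the result.
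\end{proof}

Let $h=\alpha\log x+\beta\log y+\text{constant}$, with $(\alpha,\beta)\in\R^2\setminus\{0\}$. Then $\im h$ is a non constant affine function of $\Phi$. The function $h$ maps each oval to a horizontal segment, so the ovals contribute nothing in the argument principle. For $w\notin h(\partial S_\eta)$ we get, counting with multiplicity,
\begin{equation}\label{principle}
\#\{p\in S_\eta\mid h(p)=w\}=\text{winding number of $h(\g)$ around $w$}.
\end{equation}
The next two lemmas are applications of this formula.

\begin{Lem}\label{order}
The arc $A$ starts on $Y_e$, meets $x=0$ at points of decreasing $|y|$, meets $y=0$ at points of increasing $|x|$, and ends on $Y_1$. For $0<k<e$ the piece labelled $(M-km,kn)$ joins $Y_k$ to $Y_{k+1}$.
\end{Lem}
\begin{proof}
For the vertical side, the horizontal side and the hypotenuse of $\D$, take respectively
\[
h=-\log y,\qquad h=\log x,\qquad h=n\log y-m\log x+i\pi nM .
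\]
As a function of $\Phi$, $\im h$ vanishes on the side and is positive inside $\D$. The half circles of this side are mapped by $h$ into small disjoint discs with real centres. These centres are, respectively, the values of $-\log|y|$ at the zeros of $x$, the values of $\log|x|$ at the zeros of $y$, and the numbers $n\log c_k$. We must show that they increase along $\g$.

On the rest of $\g$ we have $\im h\ge0$, since $\im h$ is monotone on the other half circles. So $h(\g)$ does not wind around any point of the lower half plane outside the discs. Suppose that a real segment of this side led from one centre to a smaller one. At some point of it the real function $h$ would have negative derivative and a value outside the discs. As $S$ lies to the left of $\g$, the interior points nearby would be mapped onto an open subset of the lower half plane, outside the discs. This contradicts (\ref{principle}).
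\end{proof}

Put $V=\Phi^{-1}(T\setminus\Z^2)$. It is an open subset of the interior of $S$.

\begin{Lem}\label{injective}
If $p\in V$ and $q\in S^*\setminus\{p\}$, then each of the maps $\Phi$ and $(|x|,|y|)$ takes different values at $p$ and $q$.
\end{Lem}
\begin{proof}
Otherwise the values of $(\log x,\log y)$ at $p$ and $q$ differ by a real vector or by a purely imaginary vector. In both cases $h(p)=h(q)$ for some non zero real combination $h=\alpha\log x+\beta\log y$. Fix a small $\eta$. By the open mapping theorem, the values which $h$ takes both near $p$ and at interior points near $q$ form a non empty open set. Choose in it a value $w\notin h(\partial S_\eta)$ with $\im w\notin\pi(\alpha\Z+\beta\Z)$.

The equation $\im h=\im w$ says that $\Phi$ lies on a certain line, which passes near $\Phi(p)\in T$ and misses $\Z^2$. By $(*)$ it holds at exactly two points of $\g$. Hence $h(\g)$ winds at most once around $w$. But $w$ is taken twice, contrary to (\ref{principle}).
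\end{proof}

\subsection{The signed type of a Harnack smoothing}

A non closed piece cuts its quadrant of $\R B$ into two parts. Its \emph{cap} is the part adjacent to the origin in the case of the corner piece, and the other part in all other cases. An oval or a cap is \emph{empty} if no point of $\R X$ lies inside it.

\begin{The}\label{onestep}
The ovals and the caps of a Harnack smoothing of $Y$ are empty. Its signed topological type is determined by $n,m,e$ and by the end of $\R Y_e$ at which $A$ starts.
\end{The}
\begin{proof}
By Lemmas \ref{labels} and \ref{injective}, $\Phi:V\to T\setminus\Z^2$ is a continuous bijection. By invariance of domain it is a homeomorphism, so $V$ is connected.

The closure of $V$ contains the ovals, because their labels lie in $T$. It also contains the zeros of $x$ and $y$. Indeed, the coordinates of $\Phi$ are bounded harmonic functions which are non negative on $S^*\cap\partial S$, hence positive inside $S$. Therefore the midpoints of the small half circles lie in $V$ for all small $\eta$.

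Let $U$ be the image of $V$ under $(|x|,|y|)$, reflected into any given quadrant. It is connected, and it misses $\R X$ by Lemma \ref{injective}. Its closure contains every oval of this quadrant, and the reflected copies of the $N+M$ points of $A$ on the axes. So $U$ is inside no oval, and since it is adjacent to all the ovals of the quadrant, they are empty. The closure of a cap either misses one of the axes or, for the corner piece, contains only two of these $N+M$ points (Lemma \ref{order}). If there are ovals then $N+M>2$, so $U$ lies in no cap, and hence no oval does. By Lemma \ref{order} no cap contains a non closed piece.

The initial point of $A$ gives the quadrant of the piece $(0,N)$, and hence by (\ref{quadrant}) the quadrant of every piece in the original coordinates. The two ends of each $\R Y_k$ lie in different quadrants. In each quadrant, Lemma \ref{order} therefore gives the end points of the non closed pieces and their order along the boundary. Lemma \ref{labels} gives the number of ovals, which are empty and lie outside the caps. By the Schoenflies theorem these data determine the signed type.
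\end{proof}

\section{Toric resolutions and multi-Harnack smoothings}\label{resolution}

Let $(C,0)$ be a real plane branch. We fix a toric resolution as in \cite[Section 7]{GR}, see also \cite{AO}. It provides strict transforms $C=C^{(1)},\dots,C^{(g)}$ and real local coordinates $(x_j,y_j)$ in which $C^{(j)}$ has an equation $(y_j^{n_j}-x_j^{m_j})^{e_j}+\cdots=0$. Here $n_j$ and $m_j$ are coprime, the omitted terms have higher weight for the weights $(n_j,m_j)$, $e_g=1$, and $e_j=n_{j+1}e_{j+1}\ge2$ for $j<g$. If $x_1=0$ is not tangent to $C$, the pairs $(n_j,m_j)$ are equivalent to the characteristic pairs, and so to the complex equisingularity class. We put $N_j=n_je_j$ and $M_j=m_je_j$, and denote by $\D_j$ the corresponding triangle.

Multiply each $x_{j+1}$ in turn by a unit with value $1$ at the origin, so that it becomes an $n_j$-th root of $x_j$. This changes neither the axes nor the quadrants. The map $\pi_j$ from level $j+1$ to level $j$ then has the Newton--Puiseux form
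\begin{equation}\label{pi}
x_j=x_{j+1}^{n_j},\qquad y_j=x_{j+1}^{m_j}\,v_j(x_{j+1},y_{j+1}),
\end{equation}
where $v_j$ is real analytic, $v_j(0)=1$ and $\partial v_j/\partial y_{j+1}(0)\ne0$. We denote by $\e_j=\pm1$ the sign of this derivative. It is the sign of the constant $\xi_{j+1}$ of \cite{GR}. Near the origin, $\pi_j$ contracts the line $E=\{x_{j+1}=0\}$ and is an embedding elsewhere. The curves $C^{(j)}$ have a common real parameter $s$, with
\[
x_j=s^{N_j},\qquad y_j=s^{M_j}+\cdots .
\]
We choose their boxes $B_j$ so that $r_j=r_{j+1}^{n_j}$ and $\pi_j(B_{j+1})\subset B_j$.

\begin{Defi}\label{multi}
A \emph{multi-Harnack smoothing} of $(C,0)$ is a sequence of Harnack smoothings $X^{(j)}$ of $C^{(j)}$, with parameters $t_j,\dots,t_g$, such that for $j<g$ the curve $Y^{(j)}=X^{(j)}|_{t_j=0}$ equals $\pi_j(X^{(j+1)})$. Its types are those of $X^{(1)}$. We put $Y^{(g)}=C^{(g)}$, and denote by $\w_j=\pm1$ the sign of $s$ at the initial point of the arc of $X^{(j)}$.
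\end{Defi}

\begin{Rem}
This includes the multi-Harnack smoothings of \cite[Section 8.2]{GR}. There $X^{(j+1)}$ is by definition the strict transform of $Y^{(j)}$, so $\pi_j(X^{(j+1)})\subset Y^{(j)}$. Equality holds because both curves have $N_j=n_jN_{j+1}$ points over a general value of $x_j$.
\end{Rem}

\section{The topology of multi-Harnack smoothings}\label{last}

\subsection{The signed topological type}\label{signed}

\begin{The}\label{main}
The signed topological type of a multi-Harnack smoothing of $(C,0)$ is determined by the pairs $(n_j,m_j)$, the signs $\e_1,\dots,\e_{g-1}$ and the sign $\w_g$. In particular there are at most two signed types, and for given signs $\e_j$ they depend only on the pairs which encode the complex equisingularity class. The ovals are never nested.
\end{The}
\begin{proof}
We show by descending induction on $j$ that $X^{(j)}$ is a Harnack smoothing of $(Y^{(j)},0)$ with parameter $t_j$, that its signed type in $B_j$ is determined by these data, and that its ovals are empty. For $j=g$ this is Theorem \ref{onestep} with $e=1$. Let $j<g$ and fix $t_{j+1},\dots,t_g$. Write $X'$ for $X^{(j+1)}$, and drop the index $j$.

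The curve $X'$ meets $E$ transversally in $e\ge2$ real points. They cut its arc into two \emph{tails} and $e-1$ \emph{bridges}. By (\ref{pi}) the germ $(Y,0)$ is as in Notation \ref{Y}, the $c_k$ being the values of $v$ at these points. Let $B'\subset B$ be a small box for $(Y,0)$. Outside $B'$ the curve $X$ is a small perturbation of $Y$. So this part of $X$ misses the axes, and it is a copy of $X'$ with $e$ discs removed. It is glued to $X\cap B'$ along $e$ circles, hence
\begin{equation}\label{genus}
\gen X=\gen X'+d+(e-1).
\end{equation}
An oval of $X$ lies outside $B'$, lies inside $B'$, or contains a bridge. There are $\gen X'$ ovals of the first kind, at most $d$ of the second and at most $e-1$ of the third. Since $X$ has $\gen X$ ovals, both bounds are attained. Thus each bridge lies on an oval of its own, and the arc of $X$ consists of the two tails and of a single component $A$ of $\R X\cap B'$. It follows that $X\cap B'$ is a Harnack smoothing of $(Y,0)$.

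The map $\pi$ sends the two sides of $E$ in $\R B_{j+1}$ diffeomorphically onto two sectors which join the origin to the vertical sides of $\R B$. They lie in the quadrants with signs $(1,1)$ and $((-1)^n,(-1)^m)$, and on each vertical segment $|y_j|$ increases with $\e_jy_{j+1}$. So the signed type of $X$ outside $B'$ is determined by that of $X'$ and by $n,m,\e_j$. By Lemma \ref{order} one tail arrives on $Y_e$, the other on $Y_1\ne Y_e$, and $A$ starts where the former arrives. The outer part therefore determines the initial point of $A$, and by Theorem \ref{onestep} it determines the signed type inside $B'$. Homeomorphisms which preserve the quadrants preserve the order of points on each quarter of $\partial\R B'$. Hence those of the two parts can be matched along $\partial \R B'$, and the signed type of $X$ is determined.

The ovals of the first two kinds are empty, by induction and by Theorem \ref{onestep}. An oval of the third kind bounds the union of the cap of its inner piece and of the part outside $B'$ of the image of the cap of its bridge. Both are empty, by Theorem \ref{onestep} at levels $j$ and $j+1$.
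\end{proof}

\subsection{The topological type}

Since there are no nests, the topological type amounts to the unordered pair of the numbers of ovals on the two sides of the arc. Put $K_1=0$, $\tau_1=1$, and
\[
K_{j+1}=n_j(K_j+M_j),\qquad \tau_{j+1}=\tau_j\e_j^{e_j},
\]
\begin{equation}\label{sigma}
\s_j=-\tau_j\,(-1)^{N_j(K_j+1)}\,\w_j^{N_j(K_j+M_j)}
\sum_{\substack{(a,b)\in\D_j\cap\Z^2\\ a,b\ge1}}(-1)^{bK_j+(a-1)(b-1)} .
\end{equation}
Let $l$ be the largest index with $m_l$ odd, or $l=1$ if there is none. Put $\s'=\sum_{j<l}\s_j$ and $\s''=\sum_{j\ge l}\s_j$.

\begin{The}\label{unsigned}
For a multi-Harnack smoothing we have
\begin{equation}\label{omega}
\w_j=\e_j\,\w_{j+1}^{M_{j+1}+1}\qquad(j<g),
\end{equation}
and the numbers of ovals on the two sides of the arc differ by $|\s'+\s''|$. The two values of $\w_g$ give the same topological type if and only if $K_{g+1}$ is even or $\s'\s''=0$. In particular the topological type is unique if $g=1$, if $n_g$ is even, or if $m_2,\dots,m_g$ are all even.
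\end{The}
\begin{proof}
At each level $j$ the first piece of the arc lies in the quadrant with signs $(\w_j^{N_j},\w_j^{M_j})$. The $N_j$ points on $x_j=0$ thus have ordinates of sign $\w_j^{M_j}$, and the first of them is the farthest from the origin. So the first tail of $X^{(j+1)}$ arrives on the branch $Y_{e_j}$ of $Y^{(j)}$ if and only if $\e_j\w_{j+1}^{M_{j+1}}=1$. This is (\ref{omega}).

Let $f_j$ be the Weierstrass polynomial in $y_j$ which defines $X^{(j)}$. For $t_j=0$ we have
\begin{equation}\label{product}
f_j(x^{n_j},y)=\prod_{\zeta^{n_j}=1}\ \prod_{u:\,f_{j+1}(\zeta x,u)=0}\bigl(y-(\zeta x)^{m_j}v_j(\zeta x,u)\bigr).
\end{equation}
Hence $f_j\circ\pi_j$ is $\e_j^{e_j}x_{j+1}^{n_jM_j}f_{j+1}$ times a positive unit. It follows that the sign of $f_1$ inside an oval which appears at level $j$ is the sign of $\tau_jx_j^{K_j}f_j$ inside it at that level.

These ovals correspond to the labels $(a,b)\in\D_j$ with $a,b\ge1$. By (\ref{quadrant}), $x_j$ has sign $(-1)^b(-\w_j)^{N_j}$ on the oval $(a,b)$. The sign of $f_j(0,0)$ is $(-\w_j^{M_j})^{N_j}$. Outside the caps and the ovals in $B'$, $f_j$ has this sign in three quadrants, and the opposite sign in the quadrant of the corner piece, where $a$ and $b$ are even. So inside the oval $(a,b)$ it has the sign of $-(-1)^{(a-1)(b-1)}f_j(0,0)$. Therefore $\s_j$ is the sum of the signs of $f_1$ inside the ovals of level $j$. These signs tell on which side of the arc the ovals lie.

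For $j>l$ the number $m_j$ is even and $n_j$ is odd, so $M_j$ is even and $K_{j+1}\equiv K_j \pmod 2$. Also $e_j$ is odd for $j\ge l$, and $M_l$ is odd if $l>1$. By (\ref{omega}), changing $\w_g$ changes $\w_j$ exactly for $j\ge l$. For these $j$ we have $N_j(K_j+M_j)=e_jK_{j+1}\equiv K_{g+1}\pmod2$. Thus $\s'+\s''$ becomes $\s'+(-1)^{K_{g+1}}\s''$, which gives the criterion.
\end{proof}

\subsection{Realization of both types}

This section is needed only for the counterexamples. We start from a rational Harnack curve with maximal tangencies, as in \cite{KO} and \cite[Appendix A]{Bru}. We open its nodes by Brusotti's classical argument, and insert it by Viro's rescaling \cite{Vir}. We use Notation \ref{Y}, and give $x,y$ the weights $n,m$.

\begin{Lem}\label{model}
There is a real polynomial $Q=(y^n-x^m)^e+\sum_{na+mb<nM}q_{ab}x^ay^b$ whose zero set contains $d$ non singular ovals off the axes, and a compact non singular real arc which crosses $x=0$ at $N$ points and then $y=0$ at $M$ points.
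\end{Lem}
\begin{proof}
The curve $x=s^N$, $y=(s-1)^M$ has the equation $Q_0=\prod_{s^N=x}(y-(s-1)^M)$, whose part of highest weight is $(y^n-x^m)^e$. The numbers $|x|,|y|$ determine $s$ up to conjugation. So $Q_0$ is reduced, and the real values of $s$ give a non singular arc. The other real points come from the triangles $0,1,s$ with angles $b\pi/N$ at $0$ and $a\pi/M$ at $1$, where $(a,b)$ is an interior lattice point of $\D$. They are $d$ distinct isolated points.

Let $H$ be a combination of the $d$ monomials interior to $\D$. On the curve, $H/xy$ is a polynomial in $s$ of degree at most $NM-e-N-M=2d-2$. If $H$ vanishes at the $d$ points, this polynomial has $2d$ roots. Then $H$ vanishes on the curve, and $H=0$ because $\deg_yH<N$. So we can prescribe the values of $H$ at these points. Give each value the sign opposite to that of $Q_0$ nearby. For a generic small $\lambda>0$, the curve $Q_0+\lambda H=0$ has a non singular oval near each point.

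The restrictions of $Q_0+\lambda H$ to the axes are $(y-(-1)^M)^N$ and $\pm(x-1)^M$. To obtain $Q$, replace them by very close polynomials with simple real roots and the same leading and constant coefficients.
\end{proof}

\begin{The}\label{exist}
Each value of $\w_g$ is realized by a multi-Harnack smoothing, which can be taken of the form considered in \cite{GR}.
\end{The}
\begin{proof}
We proceed by descending induction on $j$, and drop this index. The Weierstrass polynomial $f_Y$ of $Y$ is that of $C^{(g)}$ if $j=g$, and is given by (\ref{product}) otherwise. Its part of lowest weight is $\prod_k(y^n-c_k^nx^m)$, with all $c_k$ close to $1$. Let $\rho(x,y)=((-1)^nx,(-1)^my)$. Take for $Q$ either the polynomial of Lemma \ref{model} or its mirror image $(-1)^{nM}Q\circ\rho$, and define $X$ by
\[
f=f_Y+\sum q_{ab}\,t^{nM-na-mb}x^ay^b .
\]
As $t\to0$, the function $t^{-nM}f(t^nx,t^my)$ tends to a polynomial close to $Q$. So $X\cap B'$ contains $d$ ovals and an arc as in Lemma \ref{model}. It is irreducible, since each component contains a zero of $x$ and these all lie on one non singular arc. A singular point would make the genus of its normalization smaller than $d$, against the Harnack--Klein bound. By the same bound the arc is not part of an oval. Hence $X\cap B'$ is a Harnack smoothing of $(Y,0)$, and the two choices of $Q$ give the two possible initial points of $A$. This settles the case $j=g$.

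For $j<g$, the arc of $X^{(j+1)}$ crosses $E$ in monotone order, changing side each time. Choose $Q$ so that $A$ starts at the point where a tail arrives on $Y_e$. The bridge and the inner piece which join $Y_k$ to $Y_{k+1}$ then both lie in the image by $\rho^{e-k}$ of the quadrant of this point, so they form an oval. By (\ref{genus}), $X$ is a Harnack smoothing of $C^{(j)}$.

The deformations of \cite[Section 8]{GR} with coefficients $q_{ab}$ differ from ours by the substitution of $t^e$ for $t$, and by unit factors close to $1$ in $f_Y$ and in the added monomials. The limit polynomial is again close to $Q$, so the same proof applies. This polynomial has simple roots on the sides of $\D$, and it defines a non singular curve by the genus argument above. So it is non degenerate, as required in \cite{GR}.
\end{proof}

\subsection{Examples}

\begin{Exam}
\emph{The topological type need not be unique.} Let $C$ be defined by $F=(y^2-x^3)^3-x^{10}y$. With $x=x_2^2$, $y=x_2^3v$ and $v=(1+y_2)^{1/2}$ we get $F=x_2^{18}(y_2^3-x_2^5v)$. The pairs are $(2,3)$ and $(3,5)$, and $\e_1=1$, $K_2=18$, $K_3=69$.

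The triangle $\D_1$ has $21$ lattice points off the axes. Four of them have both coordinates even, namely $(2,2)$, $(4,2)$, $(6,2)$ and $(2,4)$. So $\s_1=-13$. The points of $\D_2$ off the axes are $(1,1)$, $(2,1)$, $(3,1)$ and $(1,2)$, so $\s_2=4\w_2$. The $25$ ovals are split by the arc as $17+8$ if $\w_2=1$, and as $21+4$ if $\w_2=-1$. Both cases occur by Theorem \ref{exist}, so assertion (b) of the Introduction fails.

The two signed types at level $2$ are exchanged by $(x_2,y_2)\mapsto(-x_2,-y_2)$, which changes the sign of $y_2^3-x_2^5$. This moves the four ovals of level $2$ to the other side of the arc, while the $21$ others stay on their sides. Thus the unsigned type at level $2$ does not determine the one at level $1$, as the induction in \cite{GR} would require.
\end{Exam}

\begin{Exam}
\emph{The signs $\e_j$ are needed.} The two real branches defined by $F=(y^2-x^3)^3-\e x^{10}$, for $\e=\pm1$, are complex equisingular. With $v=(1+\e y_2)^{1/2}$ we get $F=\e x_2^{18}(y_2^3-x_2^2)$. The pairs are $(2,3)$ and $(3,2)$, and $\e_1=\e$. Here $\s_1=-13$ and $\s_2=\e$. Each branch has a unique topological type, but the $22$ ovals are split as $17+5$ if $\e=1$ and as $18+4$ if $\e=-1$. So assertion (c) fails.
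\end{Exam}

\begin{Exam}\label{oval}
\emph{The component which meets the axes has to be non closed.} For $(y^2-x^3)^2=x^5y$ we have $e_1=2$. In the proof of Theorem \ref{exist}, make the other choice of $Q$ at level $1$. The two tails are then joined by the piece $(3,2)$, while $A$ and the bridge form an oval. The result is still an $M$-smoothing, and all its points on the axes lie in order on this oval. But this oval surrounds the oval labelled $(2,2)$. Without the convention of Remark \ref{convention}, even the absence of nests would therefore fail.
\end{Exam}

\end{document}
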